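\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\opH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Donkin's conjecture on the cohomology of Frobenius kernels]
{On the failure of Donkin's conjecture for the cohomology of Frobenius kernels}
\author{Claude}
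\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$ with Frobenius kernels $G_r$. A conjecture of Donkin predicts that $\opH^i(G_r,H^0(\nu))^{(-r)}$ has a good filtration for every dominant weight $\nu$. Under this hypothesis, the extension groups that bound $\opH^\bullet(G(\mathbb F_{p^r}),k)$ can be read off from $G_r$. We show that the conjecture is false in every characteristic. For all $p\geq 7$ it fails for $Sp_6$, for $SL_6$, and for every simple group of rank at least six, so no lower bound on $p$ in terms of $G$ can repair it. For odd $p$ it fails in type $A$ already when $r=2$. For $p=2$ it fails for the ring $\opH^\bullet(G_r,k)$ itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Coxeter number $h$ and $r$th Frobenius kernel $G_r$. Write $H^0(\nu)$ and $V(\nu)$ for the induced and Weyl modules of highest weight $\nu$. Bendel, Nakano and Pillen \cite{BNP3} bounded the cohomology of the finite group $G(\mathbb F_{p^r})$ by the groups $\Ext^i_G(V(\nu)^{(r)},H^0(\nu))$. They evaluate such groups by means of the restriction map
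\begin{equation}\label{edge}
\Ext^i_G(V(\ga)^{(r)},H^0(\nu))\longrightarrow \Hom_G\big(V(\ga),\opH^i(G_r,H^0(\nu))^{(-r)}\big).
\end{equation}
This map is bijective whenever the following statement holds (cf.\ \cite[Section 3.1]{BNP3}).

\begin{conj}[Donkin]
For every dominant weight $\nu$ and every $i\geq 0$, the $G$-module $\opH^i(G_r,H^0(\nu))^{(-r)}$ has a good filtration.
\end{conj}

The conjecture goes back to \cite{D}, where any module with a good filtration is allowed in place of $H^0(\nu)$. Van der Kallen \cite{vdK1} disproved that stronger form. For induced modules the evidence has been positive. The case $r=1$, $p>h$ follows from work of Andersen and Jantzen \cite{AJ} and of Kumar, Lauritzen and Thomsen \cite{KLT}. For arbitrary $r$, the conjecture holds for $SL_2$, in degrees $i\leq 2$ \cite{BNP1,BNP2,W}, and in degree three under mild conditions on $p$ \cite{BNP4}. It is distinct from Donkin's tilting module and $(p,r)$-filtration conjectures, which were disproved in small characteristic in \cite{BNPS}.

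We consider three questions.
\begin{itemize}
\item[(I)] Large Primes: Is the conjecture true for a given $G$ once $p$ is large enough?
\item[(II)] The Second Kernel: Is it true for $r=2$?
\item[(III)] Trivial Coefficients: Is it true for the ring $\opH^\bullet(G_r,k)$?
\end{itemize}

\subsection{}
All three questions have negative answers. If $p\geq 7$ and the Dynkin diagram of $G$ contains $A_5$ or $C_3$, then the conjecture fails for every $r\geq p^2+12p$ (cf.\ Theorem 7.4). If $p$ is odd and $r\geq 2$, then it fails for $SL_n$ with $n$ large (cf.\ Theorem 5.2). If $p=2$, $G=SL_6$ and $r$ is large, then $\opH^\bullet(G_r,k)^{(-r)}$ has no good filtration (cf.\ Theorem 6.2). In each case (\ref{edge}) fails to be injective for suitable $\ga$, $\nu$ and $i$.

The three proofs follow one plan, which involves a parabolic subgroup $P=L\ltimes N$:
$$
\begin{array}{c}\text{a tilting module}\\ \text{for } GL_3\end{array}
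\Longrightarrow\ \opH^\bullet(L_s,M)\ \Longrightarrow\ \opH^\bullet(P_r,H^0_L(\nu))\ \Longrightarrow\ \opH^\bullet(G_r,H^0(\nu)).
$$
We first find a tilting module for $GL_3$ whose cohomology over the first Frobenius kernel is, in one degree, the first cohomology of a line bundle on the flag variety. That module has no good filtration. The tilting module is a summand of a long tensor product. The main work is to produce enough tensor factors from the cohomology of $N$, and to split them off in the derived category.

For small primes, a Steinberg module of $L$ occurs in the exterior algebra of $\operatorname{Lie}N$ and provides the splitting. For $p>h$ this cannot happen. There we use a Koszul complex to construct rational cohomology classes, each of which supplies one tensor factor, and we multiply their Frobenius twists.

Several of the tools have earlier sources. The example for $GL_3$ was suggested by the description of the cohomology of tilting modules by coherent sheaves, due to Bezrukavnikov \cite{Be} and Achar and Hardesty \cite{AH}, although we do not use their results. Steinberg modules of Levi subgroups are used as in \cite{AJ,BNPP}. The formality argument in Section 4 is a variant of those in \cite{ABG,AR}.

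Section 2 contains the reduction to Levi subgroups, Section 3 the example for $GL_3$, and Section 4 the decomposition of the cohomology of $P_1$. Sections 5, 6 and 7 answer (II), (III) and (I) respectively.

\section{Relating $G$ and its Levi Subgroups}

\subsection{Notation.}
Our general reference is \cite{Jan}. From now on $G$ may be any connected reductive group, split over $\mathbb F_p$, with simply connected derived subgroup. Let $T$ be a split maximal torus with weight lattice $X(T)$. Let $B=T\ltimes U$ be the Borel subgroup of the negative roots, and $\ul=\operatorname{Lie}U$. A weight also denotes the corresponding one-dimensional module. The indecomposable tilting module of highest weight $\la$ is $T(\la)$. For $GL_n$ we use the basis $\ep_1,\dots,\ep_n$ of $X(T)$ and put $\rho=(n-1,\dots,1,0)$.

Let $P=L\ltimes N$ be a parabolic subgroup containing $B$, and $\nl=\operatorname{Lie}N$. We regard $L$-modules as $P$-modules on which $N$ acts trivially. The induced and Weyl modules of $L$ are $H^0_L(\la)$ and $V_L(\la)$. If $L$ has a single simple root $\al$, we write $P_\al$, $H^0_\al(\la)$ and $V_\al(\la)$. A character $\chi$ of $P$ is \emph{ample} if $\langle\chi,\al^\vee\rangle>0$ for all simple roots $\al$ outside $L$.

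Call a module \emph{good} if it has a good filtration. A finite dimensional module $M$ is good if and only if $\Ext^1_G(V(\ga),M)=0$ for all dominant $\ga$, and then the higher Ext groups vanish too. Goodness depends only on the restriction to the derived subgroup. It passes to direct summands, tensor products and restrictions to Levi subgroups \cite[II 4.16, 4.21, 4.24]{Jan}.

\subsection{Frobenius Kernels.}
Let $H$ be one of $G,P,L,B$, and let $D^+(H)$ be the bounded below derived category of rational $H$-modules. Put
$$\bC_r(H,M)=R\Gamma(H_r,M)^{(-r)}\in D^+(H).$$
This functor is right adjoint to the $r$th Frobenius twist. Thus a class in $\Ext^e_H(E^{(r)},M)$ is the same as a morphism $E[-e]\to\bC_r(H,M)$. The map induced on cohomology is the restriction of the class to $H_r$. We use without comment the standard isomorphisms
\begin{gather*}
\bC_{r+s}(H,M)\cong\bC_s(H,\bC_r(H,M)),\qquad \bC_r(H,E^{(r)}\otimes M)\cong E\otimes\bC_r(H,M),\\
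\bC_r(G,R\ind_P^GM)\cong R\ind_P^G\bC_r(P,M).
\end{gather*}

Let $G'$ be the derived subgroup of $G$. Since $G_r/G'_r$ is diagonalizable, there is an isomorphism of $G'$-modules
\begin{equation}\label{derived}
\opH^i(G'_r,M)\cong\bigoplus_\chi\opH^i(G_r,M\otimes\chi),
\end{equation}
where $\chi$ runs over the characters of $G$ modulo $p^r$. So for each $r$ the conjectures for $G$ and $G'$ are equivalent.

\subsection{A Criterion.}
Let $C\in D^+(G)$ have finite dimensional cohomology in each degree. Call $C$ \emph{good} if all its cohomology modules are good.

\begin{lem}
$C$ is not good if and only if, for some $\ga$ and $i$, there is a non-zero morphism $V(\ga)[-i]\to C$ which is zero on cohomology.
\end{lem}

\begin{proof}
Consider the spectral sequence
$$E_2^{a,b}=\Ext^a_G(V(\ga),\opH^b(C))\Rightarrow\Hom(V(\ga),C[a+b]).$$
If $C$ is good, only the column $a=0$ is non-zero. Otherwise let $b$ be minimal with $\opH^b(C)$ not good, and choose $\ga$ with $E_2^{1,b}\neq0$. No differential enters this term, and those leaving it have zero target by minimality. So it survives, and the edge map has a kernel.
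\end{proof}

\subsection{Levi Summands.}
Let $C\in D^+(P)$ have finite dimensional cohomology in each degree. A finite dimensional $L$-module $M$ is a \emph{Levi summand} of $C$ if there is a morphism $M[-e]\to C$ in $D^+(P)$ which has a left inverse in $D^+(L)$.

\begin{prop}
Let $M$ be a finite dimensional $L$-module such that $\bC_s(L,M)$ is not good, and let $\chi$ be ample. There is an integer $b_0$ with the following property. If $b\geq b_0$ and $M\otimes p^sb\chi$ is a Levi summand of $C$, then $R\ind_P^G\bC_s(P,C)$ is not good.
\end{prop}

\begin{proof}
By Lemma 2.3 there is a non-zero morphism $V_L(\ga)[-i]\to\bC_s(L,M)$ which is zero on cohomology. Put $K=\bC_s(L,M)\otimes b\chi$. By Serre vanishing, we can choose $b_0$ so that for $b\geq b_0$ the weight $\ga+b\chi$ is dominant and
\begin{equation}\label{serre}
R^a\ind_P^G\opH^j(K)=0\qquad\text{for } a>0,\ j<i.
\end{equation}
Form the composite
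$$V(\ga+b\chi)[-i]\to V_L(\ga+b\chi)[-i]\to K\to\bC_s(P,M\otimes p^sb\chi)\to\bC_s(P,C)[e]$$
in $D^+(P)$. The first arrow is the natural surjection, which splits over $L$ \cite[II 5.21]{Jan}, and the third is inflation. Over $L$, the morphism $K\to\bC_s(P,C)[e]$ has a left inverse: restrict from $P_s$ to $L_s$, and then apply the given left inverse. Hence the composite is non-zero.

Its adjoint $V(\ga+b\chi)[-i]\to R\ind_P^G\bC_s(P,C)[e]$ is therefore non-zero, and it factors through $R\ind_P^GK$. By (\ref{serre}), $\opH^i(R\ind_P^GK)$ embeds in $\ind_P^G\opH^i(K)$. So the adjoint is zero on cohomology, and Lemma 2.3 applies.
\end{proof}

Taking $M=H^0_L(\nu)$ and $C=M\otimes p^sb\chi$ gives the following.

\begin{cor}
If the conjecture fails for $L_s$, then it fails for $G_s$.
\end{cor}

\subsection{Steinberg Modules.}
An \emph{$r$th Steinberg module} of $L$ is a module $\St_r=H^0_L(\la)$ with $\langle\la,\al^\vee\rangle=p^r-1$ for all simple roots $\al$ of $L$. Any two differ by a character. The module $\St_r$ is simple and injective over $L_r$. One has $H^0_L(\la+p^r\mu)\cong\St_r\otimes H^0_L(\mu)^{(r)}$ for $L$-dominant $\mu$, and no other induced module has $\St_r$ as an $L_r$-composition factor \cite[II 3.19, 10.2, 10.5]{Jan}. The \emph{Frobenius contraction} (cf.\ \cite{GK}) is the exact functor
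$$\kappa_r(Y)=\Hom_{L_r}(\St_r,\St_r\otimes Y)^{(-r)}.$$
It satisfies $\kappa_r(E^{(r)})=E$. Call an $L$-homomorphism $\phi$ \emph{$r$-split} if $\mathrm{id}_{\St_r}\otimes\phi$ has an $L$-linear left inverse. This condition is modelled on canonical Frobenius splittings (cf.\ \cite{vdK2}).

\begin{lem}
\begin{itemize}
\item[(a)] The weight spaces satisfy $\kappa_r(Y)_\mu\cong Y_{p^r\mu}$, naturally in $Y$.
\item[(b)] A map $\phi:E^{(r)}\to Y$ is $r$-split if and only if $\kappa_r(\phi)$ has a left inverse.
\item[(c)] A tensor product of $r$-split maps is $r$-split.
\end{itemize}
\end{lem}

\begin{proof}
Over $L_rT$, the module $\St_r$ is induced from the character $\la$ of $(B\cap L)_rT$. Over the latter group, $\St_r^*\otimes\la$ is induced from the trivial character of $T$. So $\St_r\otimes\St_r^*\cong\ind_T^{L_rT}k$, which gives (a). Part (b) holds because $\St_r\otimes\kappa_r(Y)^{(r)}$ is a natural direct summand of $\St_r\otimes Y$. For (c), write $\phi\otimes\psi=(\phi\otimes1)(1\otimes\psi)$.
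\end{proof}

\subsection{Functions on Matrices.}
Let $L=GL(A_1)\times GL(A_2)$ with $\dim A_1=\dim A_2$. Put $R=S^\bullet(A_1\otimes A_2^*)$, let $\delta$ be the weight of $\det\in R$, and set $q=p^r$.

\begin{lem}
There is a homogeneous $r$th Steinberg module $\Sigma_0\subset R$ such that, for $0\leq c<q$, the map
$$\Sigma_0\otimes c\delta\otimes R^{(r)}\to R,\qquad v\otimes f\mapsto v\,{\det}^cf^q,$$
is an isomorphism onto a graded direct summand. In particular, the map $c\delta\otimes R^{(r)}\to R$, $f\mapsto\det^cf^q$, is $r$-split.
\end{lem}

\begin{proof}
By the Cauchy formula \cite{ABW}, $R$ has a filtration with one factor $H^0(\la)\boxtimes V(\la)^*$ for each partition $\la$ with at most $\dim A_1$ parts. The factor for $\la_c=(q-1)\rho+(c,\dots,c)$ is a Steinberg module. Let $R(c)$ be the corresponding $L_r$-isotypic summand of $R$. Its factors are those with $\la=\la_c+q\la'$, where $\la'$ is a partition.

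Now $R(c)$ is a graded summand of $R$ over the polynomial ring of $q$th powers, so it is free over that ring. Its Hilbert series shows that it is generated by its lowest component. For $c=0$ call this component $\Sigma_0$. For general $c$ it equals $\det^c\Sigma_0$, by dimension. For the last claim, use multiplication $\Sigma_0\otimes R\to R$ followed by projection to $R(c)$.
\end{proof}

\section{Tilting Modules for $GL_3$}

In this section $G=GL_3$, with natural module $A$, simple roots $\al=\ep_1-\ep_2$ and $\be=\ep_2-\ep_3$, and highest root $\theta$. Let $Z$ be the root subgroup of $-\theta$. The prime $p$ is arbitrary.

\subsection{Restriction to a Root Subgroup.}
For a module $Y$, let $Y_{[b]}$ be the sum of the weight spaces with $\ep_2$-coordinate $b$. It is a module for the copy of $GL_2$ with roots $\pm\theta$.

\begin{lem}
Let $a\geq1$ and $Y=T(ap\ep_1)$. Then $Y_{[ap]}$ is the one-dimensional module $ap\ep_2$, and $Y_{[bp]}$ is injective over $Z_1$ for $b\neq a$.
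\end{lem}

\begin{proof}
Put $Y_0=k$. Using the linkage principle, let $Y_{i+1}$ be the largest summand of $A\otimes Y_i$ whose factors $H^0(\la)$ all have $\la+\rho$ congruent modulo $p$ to a permutation of $(i+3,1,0)$. Then $Y_i$ is tilting of highest weight $i\ep_1$, and $Y_{p-1}=S^{p-1}A$. The module $Y$ is a summand of $Y'=A\otimes Y_{ap-1}$ and has the weight $ap\ep_2$. So it suffices to treat $Y'$.

Put $f_i=\ch(Y_i)\prod_{j<l}(x_j-x_l)$. Let $F_i$ be the linear operator on $\mathbb Z[x_1,x_2,x_3]$ that multiplies $x_1^{b_1}x_2^{b_2}x_3^{b_3}$ by the sum of those $x_j$ with $b_j\equiv i\pmod p$. Weyl's character formula gives $f_{i+1}=F_{i+2}f_i$. Hence $f_{ap-1}=\Theta^{a-1}f_{p-1}$, where $\Theta=F_p\cdots F_2F_1$. The operator $\Theta$ is linear over $\mathbb Z[x_1^p,x_2^p,x_3^p]$, and
\begin{align*}
\Theta(x_1x_2)&=x_1^p(x_1x_2+x_2x_3)+x_2^p(x_1x_2+x_1x_3),\\
\Theta(x_2x_3)&=x_3^p(x_1x_2+x_2x_3)+x_2^p(x_2x_3+x_1x_3).
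\end{align*}
Set $g=x_2(x_1-x_3)$. Modulo $x_1^p-x_3^p$ we get $\Theta g\equiv x_2^pg$ and $f_{p-1}\equiv(x_1^p-x_2^p)g$. Therefore $f_{ap-1}\equiv x_2^{(a-1)p}f_{p-1}$.

Substitute $x_1=\zeta$ and $x_3=\zeta^{-1}$, where $\zeta=e^{\pi\sqrt{-1}/p}$. Then
$$\ch Y'=x_2^{(a-1)p}\ch(A\otimes S^{p-1}A).$$
On the right, the coefficient of $x_2^{bp}$ is $1$ for $b=a$ and $0$ otherwise. So for $b\neq a$, the tilting $SL_2$-module $Y'_{[bp]}$ has character value zero at $\zeta$. This value is positive for $T(n)$ with $n\leq p-2$. For $n\geq p-1$ it is zero, and $T(n)$ is injective over the first Frobenius kernel \cite[II E.8]{Jan}. Hence $Y'_{[bp]}$ is injective over $Z_1$. Finally, $Y'_{[ap]}$ lies in $(A^{\otimes ap})_{[ap]}$, which is one-dimensional.
\end{proof}

\subsection{A Module Without a Good Filtration.}
Consider the tilting module
$$M_a=S^{p-1}A\otimes S^{p-1}(A^*)\otimes T(ap\ep_1).$$

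\begin{thm}
Let $a\geq p+4$ and $j=a-p-2$. Then
$$\opH^{2j+1}(G_1,M_a)^{(-1)}\cong R^1\ind_B^G(a\ep_2+j\theta),$$
and this module is not good.
\end{thm}

\begin{proof}
Let $E=H^0_\al((p-1)\ep_1)\otimes H^0_\be(-(p-1)\ep_3)$, a $B$-module. Applying $R\ind_B^{P_\al}$ to the second factor gives $S^{p-1}(A^*)$. Indeed, the result is the cohomology of the pullback of $\mathcal O(p-1)$ along the blow-up $P_\al\times^BP_\be/B\to G/P_\al=\mathbb P^2$. By the tensor identity, $R\ind_B^GE=S^{p-1}A\otimes S^{p-1}(A^*)$. With $Y=T(ap\ep_1)$ we obtain a spectral sequence
\begin{equation}\label{ss}
R^l\ind_B^G\big(\opH^i(B_1,E\otimes Y)^{(-1)}\big)\Rightarrow\opH^{l+i}(G_1,M_a)^{(-1)}.
\end{equation}

The group $Z$ acts trivially on $E$. Moreover, $E$ is free of rank one over $U_1/Z_1$, with socle of weight zero. Hence $\opH^i(B_1,E\otimes Y)\cong\opH^i(Z_1,Y)^{T_1}$ as $T$-modules. For $i>0$, Lemma 3.1 identifies this with $(\opH^i(Z_1,k)\otimes ap\ep_2)^{T_1}$. The space $\opH^i(Z_1,k)$ is one-dimensional, of weight $np\theta$ if $i=2n$ and $(np+1)\theta$ if $i=2n+1$. So $\opH^i(B_1,E\otimes Y)^{(-1)}$ vanishes for odd $i$, and equals $a\ep_2+n\theta$ for $i=2n>0$.

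We have $j\geq2$. The weight $a\ep_2+(j-1)\theta$ pairs positively with $\be^\vee$, so $R^3\ind_B^G$ vanishes on it. The isomorphism now follows from (\ref{ss}).

Put $\ga=s_\al\cdot(a\ep_2+j\theta)=(a-1,j+1,-j)$. This weight is dominant, and $\langle\ga,\al^\vee\rangle=p$. By \cite[II 5.2]{Jan} our module is $\ind_{P_\al}^GV_\al(\ga)$. The surjection $V(\ga)\to V_\al(\ga)$ factors through it and splits over the Levi subgroup. So the restriction of our module to that subgroup has $V_\al(\ga)$ as a summand. The Weyl module of highest weight $p$ for $SL_2$ is not simple, hence not good.
\end{proof}

\section{Splitting the Cohomology of $P_1$}

\subsection{The Hochschild Map.}
Let $P=L\ltimes N$ be as in Section 2.1. The enveloping algebra $U(\nl)$ is free over the central subalgebra generated by the elements $x^p-x^{[p]}$. So the Koszul algebra $\mathcal K=U(\nl)\otimes\Lambda^\bullet(\nl^{(1)})$ on these elements resolves the restricted enveloping algebra $u(\nl)$. The augmentation of $U(\nl)$ gives a map of dg algebras $\mathcal K\to\Lambda^\bullet(\nl^{(1)})$, where the target has zero differential.

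These algebras are $P$-equivariant. A suitable central cocharacter of $L$ gives them connected gradings with finite dimensional components. Let $\Omega$ denote the graded dual of the reduced bar construction. We obtain maps of dg algebras of rational $P$-modules
\begin{equation}\label{zigzag}
S^\bullet(\nl^{*(1)}[-2])\xleftarrow{\ \sim\ }\Omega\Lambda^\bullet(\nl^{(1)})\longrightarrow\Omega\mathcal K\xleftarrow{\ \sim\ }\Omega u(\nl),
\end{equation}
the first being the usual Koszul duality map. The last term is the normalized Hochschild complex of $N_1$. On cohomology we get the Hochschild map
$$\si:S^j(\nl^*)^{(1)}\to\opH^{2j}(N_1,k),$$
which is natural in $N$. Filtering $\mathcal K$ by exterior degree gives the familiar spectral sequence (cf.\ \cite{FP})
\begin{equation}\label{fp}
S^\bullet(\nl^*)^{(1)}\otimes\opH^\bullet(\nl,k)\Rightarrow\opH^\bullet(N_1,k).
\end{equation}
It is $L$-equivariant, and linear over $S^\bullet(\nl^*)^{(1)}$ via $\si$.

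\subsection{Formality.}
Contraction turns (\ref{zigzag}) into a splitting.

\begin{prop}
Let $\Sigma$ be a first Steinberg module of $L$. Suppose that $(\Lambda^\bullet(\nl^*)\otimes\Sigma)^{L_1}$ is the trivial module $k$, placed in degree $\ell$. Then in $D^+(P)$
$$\bigoplus_{j\geq0}S^j(\nl^*)[-2j-\ell]\cong\bC_1(P,\Sigma).$$
On cohomology, the isomorphism sends $f$ to $\si(f)z$, where $z$ spans $\opH^\ell(P_1,\Sigma)$.
\end{prop}

\begin{proof}
Apply the exact functor $(-\otimes\Sigma)^{L_1}$ to (\ref{fp}). The result degenerates by parity. So $\opH^\bullet(P_1,\Sigma)=(\opH^\bullet(N_1,k)\otimes\Sigma)^{L_1}$ is free over $S^\bullet(\nl^*)^{(1)}$ on an invariant class $z$ of degree $\ell$.

A first Steinberg module of $G$ is injective over $P_1$, and its $N_1$-invariants form a Steinberg module of $L$. Twisting by a character of $P$, we obtain a $P_1$-injective $P$-module $Q$ with $Q^{N_1}\cong\Sigma$. The functor $\kappa(X)=((X\otimes Q)^{P_1})^{(-1)}$ is exact, and $\kappa(E^{(1)}\otimes X)=E\otimes\kappa(X)$. If $I$ is an injective resolution of $k$ over $P$, then $\Omega u(\nl)\cong I^{N_1}$ in $D^+(P)$. Hence $\kappa(\Omega u(\nl))\cong\bC_1(P,\Sigma)$.

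Multiplication and (\ref{zigzag}) give morphisms $S^j(\nl^*)^{(1)}\otimes\Omega u(\nl)[-2j]\to\Omega u(\nl)$. Apply $\kappa$, and precompose with the inclusion $k[-\ell]\to\bC_1(P,\Sigma)$ of the lowest cohomology. The sum of the resulting morphisms induces $f\mapsto\si(f)z$, so it is an isomorphism.
\end{proof}

\subsection{Two Cases.}
If $p>h$, then no non-empty sum of distinct positive roots lies in $pX(T)$ \cite[II 12.10]{Jan}. So Proposition 4.2 applies to $P=B$ and $\Sigma=k$. It gives classes
\begin{equation}\label{sigma}
\si_j\in\Ext^{2j}_B(S^j(\ul^*)^{(1)},k)
\end{equation}
whose restriction to $U_1$ is $\si$.

Next let $p$ be arbitrary, $G=GL_{pm}$, and $L=GL(A_1)\times\dots\times GL(A_p)$ with $\dim A_i=m$. Let $w$ be the permutation for which the $i$th block of $w\rho$ is $(mp-i,\dots,2p-i,p-i)$. Then $\Sigma=H^0_L(w\cdot0)$ is a first Steinberg module of $L$.

\begin{lem}
This module $\Sigma$ satisfies the hypothesis of Proposition 4.2, with $\ell=\ell(w)$.
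\end{lem}

\begin{proof}
Write $\ch\Lambda^\bullet(\nl)$ as a sum of characters $\ch H^0_L(\ga)$, as in characteristic zero. Only the terms with $\ga\in w\cdot0+pX(T)$ contribute to $\Hom_{L_1}(\Lambda^\bullet(\nl),\Sigma)$. For such a term, the entries of $\ga+\rho$ decrease strictly within each block, and different blocks have different residues modulo $p$. So the entries are distinct. They lie between $0$ and $pm-1$, because $\ga$ is a sum of distinct negative roots. Hence $\ga=w\cdot0$. By Kostant's theorem this term occurs exactly once, in degree $\ell(w)$.
\end{proof}

\section{Type $A_n$, $p$ Odd and $r\geq2$}

Throughout this section $p$ is odd, $r\geq2$, $s=r-1$, and $m=p^{s-1}(p^2+7p+3)-6$.

\subsection{Tensor Powers.}
We first move the example of Section 3 to $GL_m$.

\begin{lem}
Let $A_1$ be the natural module of $GL_m$. For some dominant weight $\mu$, the complex $\bC_s(GL_m,A_1^{\otimes m}\otimes H^0(\mu))$ is not good.
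\end{lem}

\begin{proof}
Begin with $GL_3$, and put $q=p^{s-1}$ and $\St=H^0((q-1)\rho)$. The module $X=\St^*\otimes\St\otimes M_{p+4}^{(s-1)}$ satisfies $\bC_{s-1}(GL_3,X)=M_{p+4}$. So $\bC_s(GL_3,X)$ is not good, by Theorem 3.2.

Since $p$ is odd, $\Lambda^2A$ is a summand of $A^{\otimes2}$. Up to powers of the determinant, $M_{p+4}$ is therefore a summand of $A^{\otimes(p^2+7p-3)}$, while $\St$ and $\St^*$ are summands of $A^{\otimes3(q-1)}$. Also, $\St\otimes A^{(s-1)}$ is an indecomposable tilting module, so it is a summand of $\St\otimes A^{\otimes q}$. Using this for one tensor factor at a time, we see that $X$ is a summand of $A^{\otimes m}\otimes\det^c$ for some $c$.

Now take $P\subset GL_m$ with Levi factor $L=GL_{m-3}\times GL_3$. By the K\"unneth formula, $\bC_s(L,A^{\otimes m}\otimes\det^c)$ is not good. The module $A$ is a $P$-submodule and an $L$-summand of $A_1$. So $A^{\otimes m}\otimes\mu$ is a Levi summand of $A_1^{\otimes m}\otimes\mu$ for every character $\mu$ of $P$. Proposition 2.4 and the tensor identity give the claim.
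\end{proof}

\subsection{}
We can now answer (II). For $r=2$ the bound below is $p(p^2+7p-3)$, which is $81$ when $p=3$.

\begin{thm}
Let $p$ be odd, $r\geq2$, and $G=SL_n$ with $n\geq p^{r-1}(p^2+7p+3)-6p$. Then $\opH^i(G_r,H^0(\nu))^{(-r)}$ has no good filtration for some $i$ and some dominant $\nu$.
\end{thm}

\begin{proof}
By (\ref{derived}) and Corollary 2.4, we may replace $G$ by $GL_{pm}$. Take $P$ and $w$ as in Section 4.3. For every $L$-dominant $\eta$, Proposition 4.2 gives
\begin{equation}\label{sum}
\bC_1(P,H^0_L(w\cdot0+p\eta))\cong\bigoplus_jS^j(\nl^*)\otimes H^0_L(\eta)[-2j-\ell(w)].
\end{equation}
The subspace $(A_1\otimes A_2^*)\oplus(A_2\otimes A_3^*)$ of $\nl^*$ is an $L$-summand which is fixed pointwise by $N$. Let $\Sigma_0\subset S^\bullet(A_2\otimes A_3^*)$ be the $s$th Steinberg module of Lemma 2.6, and let $\mu$ be as in Lemma 5.1. Define $\eta$ by
$$H^0_L(\eta)=H^0(\mu)\otimes\det A_2\otimes\Sigma_0^*.$$
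Then $M=S^m(A_1\otimes A_2^*)\otimes\Sigma_0\otimes H^0_L(\eta)$ is a Levi summand of (\ref{sum}).

The module $M$ is injective over the $s$th Frobenius kernel of $GL(A_2)\times GL(A_3)$. Its invariants under that kernel are
$$H^0(\mu)\otimes\kappa_s\big(S^m(A_1\otimes A_2^*)\otimes\det A_2\big),$$
where the contraction is taken for $GL(A_2)\times GL(A_3)$. By Lemma 2.5(a), the zero weight space for this group is the $GL(A_1)$-module $H^0(\mu)\otimes A_1^{\otimes m}$. Lemma 5.1 and the K\"unneth formula show that $\bC_s(L,M)$ is not good.

Replace $\eta$ by $\eta+p^sb\chi$, with $\chi$ ample and $b$ large. Then $\nu=w\cdot0+p\eta$ is dominant, and $\bC_r(G,H^0(\nu))$ is not good by Proposition 2.4.
\end{proof}

\section{Trivial Coefficients}

Throughout this section $p=2$ and $G=GL_6$. We take $P$, $w$ and $\Sigma$ as in Section 4.3, so that $w\rho=(5,3,1,4,2,0)$. We use the notation of Section 2.6 for $R=S^\bullet(\nl^*)$ and $q=2$. Comparing highest weights gives $\Sigma_0=\Sigma\otimes2\delta$.

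\subsection{Accumulating Tensor Factors.}
A multigraded $L$-module \emph{occurs at level $r$} if each of its homogeneous components is, up to shift, a direct summand of $\bC_r(P,\Sigma)$ in $D^+(P)$.

\begin{lem}
\begin{itemize}
\item[(a)] $R\ind_P^G\Sigma\cong k[-3]$.
\item[(b)] For $r\geq4$, both $R^{\otimes r}\otimes(r-1)\delta$ and $R^{\otimes r}\otimes(r-2)\delta$ occur at level $r$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\la+\rho=(5,3,4,1,2,0)$. Two applications of \cite[II 5.4]{Jan} give $R\ind_B^G\la=k[-2]$. For $\al=\ep_3-\ep_4$ we have $s_\al\cdot\la=w\cdot0$ and $\langle\la,\al^\vee\rangle=2$. The kernel and cokernel of $V_\al(\la)\to H^0_\al(\la)$ are both the character $\la-\al$. This character is killed by $R\ind_B^G$, because $\la-\al+\rho=(5,3,3,2,2,0)$. Since $R\ind_B^{P_\al}(w\cdot0)=V_\al(\la)[-1]$, the claim follows.

(b) The group $N$ is abelian, so it acts trivially on $R$. By Proposition 4.2, $R$ occurs at level one. By the same proposition, if $\Sigma\otimes E^{(1)}$ occurs at level $r$, then $E\otimes R$ occurs at level $r+1$.

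Apply the first statement of Lemma 2.6, with $c=0$, to one factor of $R^{\otimes r}$. Apply the second statement, with $c=0$ or $1$, to each other factor. By Lemma 2.5(c), $R^{\otimes r}$ has the summand
$$\Sigma\otimes(2+c)\delta\otimes(R^{\otimes r})^{(1)}\qquad\text{for each }0\leq c\leq r-1.$$
Suppose that $R^{\otimes r}\otimes(r-1)\delta$ occurs at level $r$. Taking $c=r-1$ shows that $R^{\otimes(r+1)}\otimes r\delta$ occurs at level $r+1$. For $r\geq3$, taking $c=r-3$ gives the same for $R^{\otimes(r+1)}\otimes(r-1)\delta$. Now use induction.
\end{proof}

\subsection{}
This leads to the answer to (III).

\begin{thm}
Let $p=2$. For all sufficiently large $r$, there is an $i$ such that $\opH^i((SL_6)_r,k)^{(-r)}$ has no good filtration.
\end{thm}

\begin{proof}
For $GL_3$, the module $A\otimes A^*$ is the sum of $k$ and a Steinberg module. So $M_6$ and $T(12\ep_1)$ have the same cohomology over the first Frobenius kernel in positive degrees. By Theorem 3.2, $\bC_1(GL_3,A^{\otimes12})$ is not good. By symmetry the same holds for $A^*$. Put
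$$M=(\nl^*)^{\otimes12}=A_1^{\otimes12}\boxtimes(A_2^*)^{\otimes12}.$$
The K\"unneth formula shows that $\bC_1(L,M)$ is not good.

For $r\geq12$ and $b=\lfloor(r-1)/2\rfloor$, Lemma 6.1(b) shows that $M\otimes2b\delta$ is a Levi summand of $\bC_r(P,\Sigma)$. The character $\delta$ is ample. So for large $r$, Proposition 2.4 shows that
$$R\ind_P^G\bC_{r+1}(P,\Sigma)\cong\bC_{r+1}(G,k)[-3]$$
is not good. Now apply (\ref{derived}).
\end{proof}

\section{Types $A_5$ and $C_3$, $p>h$}

In Sections 7.1--7.3, $G$ is $GL_6$ or $Sp_6$ and $p\geq7$, so that $p>h=6$. The Levi factor of $P$ is $GL_3\times GL_3$ or $GL_3$, respectively. Then $N\cong\nl$ is the vector group of all, respectively all symmetric, $3\times3$ matrices. Put $R=k[\nl]=\bigoplus_jR_j$, and let $\delta$ be the weight of $\det\in R_3$. Write $\ul=\ul_L\oplus\nl$ and $c=\dim\ul_L$, so that $c=6$ or $3$. Let $2\rho_L$ be the sum of the positive roots of $L$.

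By \cite[I 4.27]{Jan},
$$\opH^\bullet(N,k)=\bigotimes_{i\geq0}\Lambda^\bullet(\nl^{*(i)})\otimes\bigotimes_{i\geq1}S^\bullet(\nl^{*(i)}).$$
For $f\in\nl^*$, we write $x_i(f)$ and $y_i(f)$ for the generators of degree one and two. Pullback by Frobenius raises $i$ by one. We normalize $y_1(f)$ to restrict to $\si(f)$ on $N_1$. The cohomology of $N_n$ is freely generated by the $x_i$ with $i<n$ and the $y_i$ with $i\leq n$.

\subsection{A Differential Operator.}
Choose a basis $X_1,\dots,X_c$ of $\ul_L$ defined over $\mathbb F_p$. Let $D_a\in\nl^*\otimes\operatorname{End}(R)$ send $u\in\nl$ to differentiation along $[X_a,u]$. The exterior product
$$D=D_1\cdots D_c:R_{j+c}\to\Lambda^c(\nl^*)\otimes R_j$$
is a differential operator with constant coefficients. It is linear over $p$th powers.

\begin{lem}
\begin{itemize}
\item[(a)] There is a morphism $\tau_j:R_{j+c}\to S^j(\ul^*)\otimes2\rho_L[c]$ in $D^+(B)$ with the following property. Its composite with $S^j(\ul^*)\to R_j$ restricts on $N$ to
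$$\pm D\in\Lambda^c(\nl^*)\otimes\Hom_k(R_{j+c},R_j)\subset\Ext^c_N(R_{j+c},R_j).$$
\item[(b)] $D(\det^s)\neq0$ for some $s$ with $0\leq s<p$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The Koszul complex $K=\Lambda^\bullet((\ul/\nl)^*)\otimes k[\ul]$ is a $B$-equivariant resolution of $R$. Let $\tau_j$ be the projection onto its last term, in polynomial degree $j+c$.

Let $t_1,\dots,t_c\in(\ul/\nl)^*$ be dual to the $X_a$. These functions are $N$-invariant. So contraction with $X_a$ is an $N$-equivariant chain map $K\to K[1]$. The class it defines in $\Ext^1_N(R,R)$ is, up to sign, that of
$$0\to R\xrightarrow{\ t_a\ }k[\ul]/(t_a^2,\ t_b:b\neq a)\to R\to0.$$
An element $u\in N$ sends $tX_a+v$ to $tX_a+v-t[X_a,u]$ for $v\in\nl$. Hence this class is $\pm D_a$. The composite in the statement is, up to sign, the product of the $c$ contractions followed by $K\to R$. So it equals $\pm D$.

(b) Fix an invertible matrix $v\in\nl$. The value of $\det^{-s}D(\det^s)$ at $v$ is a polynomial in $s$ of degree at most $c<p$. The coefficient of $s^c$ is the exterior product of the linear forms
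$$u\mapsto\operatorname{tr}(v^{-1}[X_a,u]).$$
It suffices to choose $v$ so that these forms are independent.

For $GL_6$, an element of $\ul_L$ is a pair $(X',X'')$ of strictly lower triangular matrices, acting by $u\mapsto X''u-uX'$. Its form vanishes only if $X'=v^{-1}X''v$. When $v$ is antidiagonal, this forces $X'=X''=0$. For $Sp_6$, a strictly triangular matrix $X$ acts by $u\mapsto\pm(X^{\mathrm t}u+uX)$. When $v=1$, its form vanishes only if $X+X^{\mathrm t}=0$, which forces $X=0$.
\end{proof}

\subsection{Rational Cohomology Classes.}
Fix $s$ as in Lemma 7.1(b), and put
$$g_0=D({\det}^s)\in\Lambda^c(\nl^*)\otimes R_{3s-c},\qquad\la_0=2\rho_L-s\delta.$$
The weight $\la_0$ is $L$-dominant. Write $g_0(x_t,y_t)\in\opH^\bullet(N,k)$ for the class obtained by applying $x_t$ to the exterior factor of $g_0$ and $y_t$ to the polynomial factor.

\begin{prop}
For each $m\geq1$ there is a homogeneous class $\xi_m\in\Ext^\bullet_B(\nl^{*(m+1)},p\la_0)$ whose restriction to $N$ is
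$$f\mapsto\pm g_0(x_1,y_1)\,y_1(f)^{p^m}.$$
\end{prop}

\begin{proof}
We first identify the restriction to $N$ of the class $\si_j$ in (\ref{sigma}). Grade the root lattice by the coefficient of the simple root outside $L$. A monomial in $\opH^\bullet(N,k)$ with weight in $pX(T)$ involves no $x_0$, since $p>h$. If it has grade $pa$, its cohomological degree is therefore at most $2a$. Equality holds only for monomials in the $y_1$.

All weights of the kernel of $S^j(\ul^*)\to R_j$ have grade less than $j$. So $\Ext^{2j}_{TN}(-,k)$ vanishes on the Frobenius twist of this kernel. Hence $\si_j|_{TN}$ comes from a class in $\Ext^{2j}_{TN}(R_j^{(1)},k)$. That class is a linear map from $R_j^{(1)}$ to the polynomials in the $y_1$, and these restrict injectively to $N_1$. By the naturality of $\si$, it is the map $F\mapsto F(y_1)$.

Now take $j=3s-c+p^m$. Compose the $B$-homomorphism
$$\nl^{*(m)}\to R_{j+c}\otimes(-s\delta),\qquad f\mapsto{\det}^sf^{p^m},$$
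with $\tau_j$. Apply one Frobenius twist, and then compose with $\si_j$. This defines $\xi_m$. Since $D(\det^sf^{p^m})=g_0f^{p^m}$, Lemma 7.1(a) gives the stated restriction.
\end{proof}

\subsection{Splitting Off a Tensor Power.}
Neither $g_0$ nor $\la_0$ depends on $m$. This independence is used in the proof of the next result.

\begin{prop}
Let $d\geq1$, $n\geq d+2$, and $\la=(p+p^2+\dots+p^d)\la_0$. Then $(\nl^*)^{\otimes d}$ is a Levi summand of $\bC_n(P,H^0_L(\la))$.
\end{prop}

\begin{proof}
Put $E=(\nl^*)^{\otimes d}$ and $q=p^n$. Consider the cup product
$$\xi=\prod_{t=1}^d\xi_{n-t}^{(t-1)}\in\Ext^e_B(E^{(n)},\la)\cong\Ext^e_P(E^{(n)},H^0_L(\la)).$$
It defines a morphism $\iota:E[-e]\to\bC_n(P,H^0_L(\la))$. As a class for $B$, it restricts on $N_n$ to
\begin{equation}\label{prod}
f_1\otimes\dots\otimes f_d\mapsto\pm\prod_{t=1}^dg_0(x_t,y_t)\,y_t(f_t)^{p^{n-t}}.
\end{equation}
We construct a left inverse of $\iota$ over $L$ in three steps.

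\medskip\noindent
{\bf Step 1.} Let $\mathbb A$ be the vector group with coordinates $z_{t,a}$, for $1\leq t\leq d$ and $0\leq a\leq c$. Let $\mathcal H$ be the $L$-variety of families $(v_{t,a})$ in $\nl$. The homomorphisms $\mathbb A\to N$, $z\mapsto\sum z_{t,a}v_{t,a}$, give an $L$-equivariant map of Hochschild complexes
$$C^\bullet(N_n,k)\to k[\mathcal H]\otimes C^\bullet(\mathbb A_n,k),$$
where $L$ acts trivially on $\mathbb A$. On cohomology it sends $x_i(f)$ to $\sum f(v_{t,a})^{p^i}x_i(z_{t,a})$, and similarly for $y_i(f)$.

Choose a map of complexes of vector spaces $C^\bullet(\mathbb A_n,k)\to k[-e]$ which, on cohomology, extracts the coefficient of the monomial
$$\prod_{t=1}^dx_t(z_{t,1})\cdots x_t(z_{t,c})\,y_t(z_{t,0})^{3s-c+p^{n-t}}.$$
Combining these maps with restriction from $P_n$ to $N_n$ gives a morphism in $D^+(L)$
$$\pi:\bC_n(P,H^0_L(\la))^{(n)}\to k[\mathcal H]\otimes H^0_L(\la)[-e].$$
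The composite $\phi=\pi\circ\iota^{(n)}$ is, up to shift, a homomorphism of $L$-modules. By (\ref{prod}) and Frobenius reciprocity,
$$\phi(f_1\otimes\dots\otimes f_d)=\pm g\prod_{t=1}^df_t(v_{t,0})^q.$$
Here $g\in(k[\mathcal H]\otimes H^0_L(\la))^L$ corresponds to the non-zero $(B\cap L)$-semi-invariant polynomial
$$\prod_{t=1}^dg_0(v_{t,1},\dots,v_{t,c};v_{t,0})^{p^t}.$$

\medskip\noindent
{\bf Step 2.} Let $Y$ be a finite dimensional $L$-module such that $\langle\mu,\be^\vee\rangle\leq2q$ for all weights $\mu$ of $Y$ and all roots $\be$ of $L$. We claim that every injection $E_0^{(n)}\to Y$ is $n$-split. By Lemma 2.5(a), the dominant weights $\mu$ of $\kappa_n(Y)$ satisfy $\langle\mu+\rho_L,\be^\vee\rangle\leq4<p$. So they lie in the lowest alcove, and $\kappa_n(Y)$ is semisimple by the linkage principle. The claim follows from Lemma 2.5(b).

This applies to the $q$th power map $\nl^{*(n)}\to R_q$. It also applies to $g$, viewed as a map from $k$ to its homogeneous component of $k[\mathcal H]\otimes H^0_L(\la)$. Indeed, the weights of that component satisfy
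$$\langle\mu,\be^\vee\rangle\leq(6s+4)(p+\dots+p^d)\leq7p^{d+1}\leq q.$$

\medskip\noindent
{\bf Step 3.} Follow $\phi$ by the comultiplication $k[\mathcal H]\to k[\mathcal H]\otimes k[\mathcal H]$. Then project the second factor onto its component $R_q^{\otimes d}$, which has degree $q$ in each $v_{t,0}$ and degree zero in the other variables. The $q$th powers of linear forms are primitive, and $g$ has degree less than $q$ in each $v_{t,0}$. So the composite is
$$f_1\otimes\dots\otimes f_d\mapsto\pm g\otimes f_1^q\otimes\dots\otimes f_d^q.$$
This map is $n$-split by Step 2 and Lemma 2.5(c). Hence $\phi$ is $n$-split. Therefore $\kappa_n(\phi)=\kappa_n(\pi)\circ\iota$ has a left inverse over $L$, and so does $\iota$.
\end{proof}

\subsection{Large Primes.}
We now answer (I).

\begin{thm}
Let $p\geq7$. Let $G$ be simple and simply connected, and suppose that its Dynkin diagram contains $A_5$ or $C_3$. For every $r\geq p^2+12p$, there are a dominant weight $\nu$ and an integer $i$ such that $\opH^i(G_r,H^0(\nu))^{(-r)}$ has no good filtration.
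\end{thm}

\begin{proof}
By Corollary 2.4 and (\ref{derived}), we may take $G=GL_6$ or $Sp_6$. Choose a multiple $a$ of $6$ with $p+4\leq a\leq p+9$, and put $d_0=ap+3(p-1)$. Then $d_0\leq p^2+12p-3$.

For $GL_6$, take $d=d_0$. Then $(\nl^*)^{\otimes d}=A^{\otimes d}\boxtimes(A^*)^{\otimes d}$. The first factor has the summand $M_a\otimes\det^{p-1}$. The second has a one-dimensional summand, because $3$ divides $d$.

For $Sp_6$, take $d=d_0/2$. Here $\nl^*=S^2A$. The three tensor factors of $M_a$ are, up to characters, summands of the tensor powers of $S^2A$ with exponents $(p-1)/2$, $p-1$ and $ap/2$.

In both cases Theorem 3.2 provides a character $\chi_0$ of $L$ such that $\bC_1(L,M)$ is not good for $M=(\nl^*)^{\otimes d}\otimes\chi_0$. Put $n=r-1$, so that $n\geq d+2$. With $\la$ as in Proposition 7.3, let
$$\nu=\la+p^n\chi_0+p^rb\delta.$$
By that proposition, $M\otimes pb\delta$ is a Levi summand of $\bC_n(P,H^0_L(\nu))$. For large $b$ the weight $\nu$ is dominant, and Proposition 2.4 shows that $\bC_r(G,H^0(\nu))$ is not good.
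\end{proof}

\subsection{Consequences and Remaining Cases.}
Theorem 7.4 covers the types $A_5$, $C_3$, $C_4$, $C_5$ and $F_4$, and every type of rank at least six. Lemma 2.3 gives the following consequence of the three main theorems.

\begin{cor}
In the situations of Theorems 5.2, 6.2 and 7.4, there is a non-zero class in some $\Ext^i_G(V(\ga)^{(r)},H^0(\nu))$ whose restriction to $G_r$ is zero. In the situation of Theorem 6.2 one can take $\nu=0$.
\end{cor}

Thus the identification of $G$-extensions with $G_r$-cohomology in \cite[Lemma 3.1]{BNP3} does not hold without its hypothesis, even when $p>h$. The theorems of \cite{BNP3} use that lemma only for $r=1$, so they are unaffected.

Our results do not compute $\opH^\bullet(G(\mathbb F_{p^r}),k)$, and they say nothing about $r=1$. They also do not decide the conjecture for trivial coefficients with $p$ odd, for the remaining groups of rank at most five, or for fixed $G$ and $r$ with $p$ sufficiently large.

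\end{document}
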